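\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title[Sphere packings with prescribed pair correlations]{Sphere Packings with Prescribed Pair Correlations in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all large $d$ there is a stationary random packing of equal balls which covers a $2^{-d}$ fraction of $\R^d$, and whose centres are exactly uncorrelated at every distance that a packing allows. No larger fraction is possible. This settles the realisability problem for the unit step function in high dimensions, where the best previous bound was $e^{-1}2^{-d}$, due to Kuna, Lebowitz and Speer. More generally, Torquato and Stillinger conjectured that in high dimensions a non-negative pair correlation function with non-negative structure factor always belongs to a random packing. We confirm this at densities $O(2^{-d})$ for all bounded radial functions whose correlations lie within distance $O(1/d)$ of contact, and asymptotically for a much wider class. The proof adapts the edge-gadgets which Barber, K\"uhn, Lo, Montgomery and Osthus used to find fractional clique decompositions.
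\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Realisable pair correlation functions}
A stationary point process $Y$ in $\R^d$ has \emph{density} $\rho$ and \emph{pair correlation function} $g$ if, for all non-negative test functions,
\[
\E\sum_{x\in Y}\phi(x)=\rho\int\phi(x)\,dx
\quad\text{and}\quad
\E\sum_{x\ne y\in Y}\phi(x,y)=\rho^2\iint\phi(x,y)g(y-x)\,dx\,dy.
\]
If such a process exists, we call $(\rho,g)$ \emph{realisable}. Deleting points independently leaves $g$ unchanged, so $g$ is then also realisable at every smaller density. We say that $g$ is \emph{hard-core} if it vanishes on the open unit ball. In this case $Y$ is the set of centres of a packing of balls of diameter $1$. The packing covers a fraction $2^{-d}\rho v_d$ of space, where $v_d$ is the volume of the unit ball.

There are two evident necessary conditions for realisability. The first is that $g\ge0$. The second says that sums $\sum_{x\in Y}\phi(x)$ have non-negative variance. If $g-1$ is integrable, this means that the \emph{structure factor}
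\[
S(k):=1+\rho\int(g(x)-1)e^{-ik\cdot x}\,dx
\]
is non-negative. These conditions are not sufficient in general, and the known characterisations of realisability~\cite{KLS2} amount to testing every quadratic function of the configuration. However, Torquato and Stillinger proposed that the further obstacles disappear in high dimensions.

\begin{conjecture}[Torquato and Stillinger~\cite{TS06}]\label{conj}
Let $d$ be sufficiently large. Suppose that $g\ge0$ is hard-core and that $g(x)=1+O(|x|^{-d-\eps})$ for some $\eps>0$. Then $(\rho,g)$ is realisable if and only if $S\ge0$.
\end{conjecture}

The basic test case, studied since~\cite{TS02}, is the \emph{unit step function} $g=\mathbf 1_{\{|x|\ge1\}}$. Here $S\ge0$ holds precisely when $\rho v_d\le1$. Crawford, Torquato and Stillinger~\cite{CTS} and Wang, Stillinger and Torquato~\cite{WST} gave numerical evidence in low dimensions that this `terminal density' can be reached. The ghost random sequential adsorption process~\cite{TSghost}, a form of Mat\'ern's hard-core process~\cite{Matern}, does have $\rho v_d=1$. Its pair correlation function tends pointwise to the step function as $d\to\infty$, but differs from it in every dimension, and its value of $S(0)$ tends to $1/2$ instead of $0$.

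To our knowledge, the best rigorous bound is due to Kuna, Lebowitz and Speer~\cite{KLS1}, who built on work of Ambartzumian and Sukiasian~\cite{AS} and Costin and Lebowitz~\cite{CL}. They showed that if $0\le g\le1$ and $\rho\int(1-g)\le1/e$, then $(\rho,g)$ is realisable. So the step function is realisable whenever $\rho v_d\le1/e$. We close the remaining gap in all large dimensions.

\begin{theorem}\label{step}
There exists $d_0$ such that, for all $d\ge d_0$, the unit step function in $\R^d$ is realisable at density $\rho$ if and only if $\rho v_d\le1$.
\end{theorem}

\subsection{General hard-core functions}
Theorem~\ref{step} is a consequence of the following result. Note that it allows $S(0)=0$, so it includes hyperuniform packings.

\begin{theorem}\label{main}
For each $C\ge2$ there exists $d_0$ such that the following holds for all $d\ge d_0$. Let $g:\R^d\to[0,\infty)$ be measurable, radial and hard-core, and let $\rho v_d\ge1/C$. Suppose that
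\begin{enumerate}[label={\rm(\roman*)}]
\item $\rho\int|g-1|\le C$, and $|g(x)-1|\le C/|x|$ whenever $|x|\ge1$, and
\item $S(k)\ge\min\{1,|k|^2/d\}/C$ for all $k\in\R^d$.
\end{enumerate}
Then $(\rho,g)$ is realisable.
\end{theorem}

It follows that Conjecture~\ref{conj} holds asymptotically for all functions satisfying (i), and exactly for those whose correlations are close to contact.

\begin{corollary}\label{cor}
Let $C\ge2$, let $d$ be sufficiently large, and let $g:\R^d\to[0,\infty)$ be measurable, radial and hard-core.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\rho v_d\ge1/C$, condition {\rm(i)} holds and $S\ge0$, then $((1-1/C)\rho,g)$ is realisable.
\item Suppose that $\rho v_d\le C$, that $g\le C$, and that $g(x)=1$ whenever $|x|>1+C/d$. Then $(\rho,g)$ is realisable if and only if $S(0)\ge0$, and hence if and only if $S\ge0$.
\end{enumerate}
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. In~\cite{TS06} it is also applied to distributions $g$ with a delta function at contact, at densities exponentially larger than ours, where it would give new lower bounds for sphere packing. Our results give no such bounds. It would be interesting to know how quickly $C$ may grow with $d$, and whether Theorem~\ref{step} holds for all $d\ge2$. The processes we construct are mixtures, and we do not claim that they are ergodic.

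\subsection{Proof idea and organisation of the paper}
After rescaling, a fractional $K_r$-decomposition of a graph is a random $r$-clique which is equally likely to contain each edge. So Theorem~\ref{step} is a fractional decomposition result for the graph which joins points at distance at least $1$. We follow the strategy of Barber, K\"uhn, Lo, Montgomery and Osthus~\cite{BKLMO} for finite graphs. They begin with a nearly correct weighting and repair it with \emph{edge-gadgets}, which are signed changes that affect the weight over only one edge. These are spread out so that no weight becomes negative, and a structured part of the error is passed to a second, more efficient, kind of gadget.

Gadgets have also been applied iteratively, by Mahabaduge and Simkin~\cite{MS}. Our iteration is the geometric series from the proof of the open mapping theorem. Our initial packing combines Mat\'ern's thinning~\cite{Matern} with random sequential adsorption, and we analyse it through the branching approximation to high-dimensional Poisson processes, as in Penrose~\cite{Penrose}.

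Section~\ref{sec:sketch} contains a sketch, and Section~\ref{sec:tools} some estimates. We build an approximate realisation in Section~\ref{sec:approx} and suppress its long-wave fluctuations in Section~\ref{sec:remove}. The gadgets are constructed in Sections~\ref{sec:pair} and~\ref{sec:wave}. The results above are deduced in Section~\ref{sec:proof}.

\subsection{Notation}
From now on $C$, $\rho$ and $g$ are as in Theorem~\ref{main}. We fix $\alpha>0$, sufficiently small in terms of $C$, and let $\gamma:=\alpha^4$. Constants in $O(\cdot)$ depend only on $C$, and those in $O_\alpha(\cdot)$ may also depend on $\alpha$. We write $o(1)$ for a quantity which tends to $0$ as $d\to\infty$ with $C$ and $\alpha$ fixed, uniformly in everything else.

We normalise $dx$ to be $\rho$ times Lebesgue measure, and write $|H|$ for the measure of $H$. Thus the target density is $1$, and the unit ball has measure between $1/C$ and $C$. Let $\widehat F(k):=\int F(x)e^{-ik\cdot x}dx$, and let $dk$ be Lebesgue measure divided by $(2\pi)^d\rho$, so that $\|F\|_2=\|\widehat F\|_2$. Inequalities between functions are meant almost everywhere. Let
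\[
h:=g-1,\qquad f:=\min\{1,2g\},\qquad m(k):=\min\{1,|k|^2/d\},\qquad \BB:=\{k:|k|\le d^{2/3}\}.
\]
Note that $\|1-f\|_1\le C$ and $f/2\le g\le(C+1)f$.

We identify a point process $Y$ with its counting measure. We write $\rho_Y$ for its density and $p_Y$ for its \emph{pair density}, that is, $\rho_Y^2$ times its pair correlation function. Let $h_Y:=p_Y-\rho_Y^2$ and $S_Y:=\rho_Y+\widehat{h_Y}$. For jointly stationary random signed measures $Z$ and $Z'$, we define the measure $\Cov(Z,Z')$ by
\[
\E[Z(dx)Z'(dy)]-\E[Z(dx)]\,\E[Z'(dy)]=dx\,\Cov(Z,Z')(dy-x).
\]
We write $\|\cdot\|$ for the total variation norm, and $S_Z\ge0$ for the Fourier transform of $\Cov(Z,Z)$. This agrees with the definition of $S_Y$. We call $Z$ \emph{$R$-dependent} if its restrictions to any two sets at distance more than $R$ are independent. A set is \emph{separated} if its points are at distance at least $1$ from each other.

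We use two standard facts about a Poisson process with intensity $\mu$ (see~\cite{LP}). The Mecke formula says that the expected sum of a function over distinct tuples of points is found by adding such a tuple to the process and integrating against $\mu$. Also, $\E\prod_x\phi(x)=\exp\int(\phi-1)\,d\mu$ whenever $|\phi|\le1$ and $\phi-1$ is integrable.

\section{Sketch of proof}\label{sec:sketch}

In high dimensions, two points of a packing rarely have a common neighbour. A natural random greedy process therefore has pair density close to $g$, both pointwise and in $L^2$. The error is not small in $L^1$, since it is spread thinly over a large volume. However, it is radial, so its Fourier transform is small outside the ball $\BB$, and $\BB$ has very small measure.

To correct the error we include in the packing a sparse family of \emph{switches}. A switch is a particle with two reserved positions, and a sign $\eps=\pm1$ decides which of them it occupies. Suppose that we add $t\eps\eps'/4$ to the joint law of the fair signs of two switches. This has no effect on the density, and it changes the weight over just four pairs of positions. This is our basic edge-gadget. Adding such gadgets one by one could only correct an error which is small in $L^1$. Instead, we let each switch of one type respond to a signed sum over the switches of another type. The cancellation in this sum lets us correct any error which is small pointwise, in $L^2$ and in Fourier transform (Lemma~\ref{pair}).

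This leaves the frequencies in $\BB$. A second gadget biases the signs by a random plane wave. It can add any bounded amount to the structure factor on $\BB$, but it cannot subtract (Lemma~\ref{wave}). So we first make the structure factor too small at low frequencies, by deleting an exponentially small proportion of the points, favouring regions where there is a surplus. When $S(0)=0$ this has to be done at infinitely many scales (Lemma~\ref{prepared}). Since a switch only moves a particle, the gadgets disturb the structure factor by just $O(|k|^2)$ near $k=0$. This is why we can reach the terminal density itself.

The gadgets have side effects, but these are smaller than the errors they correct. A countable mixture of the resulting packings then has pair density exactly $g$.

\section{Basic tools}\label{sec:tools}

Let $\Omega_d(t):=\E\cos(tu_1)$, where $u$ is uniform on the unit sphere of $\R^d$. The uniform distributions on the sphere and on the ball of radius $r$ have Fourier transforms $\Omega_d(r|k|)$ and $\Omega_{d+2}(r|k|)$ respectively.

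\begin{proposition}\label{omega}
For $d\ge3$ and $t>0$ we have
\[
|\Omega_d(t)|\le\sqrt d/t\qquad\text{and}\qquad \tfrac14\min\{1,t^2/d\}\le1-\Omega_d(t)\le t^2/2d.
\]
Moreover, $\Omega_d(\tau\sqrt d)\to e^{-\tau^2/2}$ as $d\to\infty$, uniformly for bounded $\tau$.
\end{proposition}

\begin{proof}
The density of $u_1$ is unimodal with maximum at most $\sqrt{d/2\pi}$, so the first bound follows by integrating by parts. This bound also gives $1-\Omega_d(t)\ge1/4$ when $t^2\ge2d$. The remaining inequalities follow from $y^2/2-y^4/24\le1-\cos y\le y^2/2$, since $\E u_1^2=1/d$ and $\E u_1^4\le3/d^2$. Finally, $\sqrt d\,u_1$ converges in law to a standard Gaussian.
\end{proof}

Our next proposition shows that low frequencies are rare, and that translates of a radial set barely overlap.

\begin{proposition}\label{overlap}
We have $\int_\BB m(k)^{-4}dk=o(1)$. If $H$ is a radial set with $|H|=O_\alpha(1)$, then $|H\cap(H+z)|=o(1)$ whenever $|z|\ge1/2$.
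\end{proposition}

\begin{proof}
As $v_d\le(2\pi e/d)^{d/2}$ and $\rho v_d\ge1/C$, a ball of radius $r$ has $dk$-measure at most $C(er/d)^d$. So $\BB$ has measure $o(1)$. The integral of $m^{-4}$ over $\{|k|\le\sqrt d\}$ is $d/(d-8)$ times the measure of this ball, and $m=1$ elsewhere. This proves the first statement. For the second, Proposition~\ref{omega} gives
\[
|H\cap(H+z)|=\int\widehat{\mathbf 1_H}(k)^2\,\Omega_d(|k||z|)\,dk\le|H|^2\int_\BB dk+2d^{-1/6}|H|=o(1).\qedhere
\]
\end{proof}

\section{An approximate realisation}\label{sec:approx}

\subsection{Switches}
Let $\nu$ be the uniform probability density on $\{1\le|a|\le2\}$. Then $\|\nu\|_\infty=o(1)$ and $\|\nu\|_2=o(1)$, and by Proposition~\ref{omega},
\begin{equation}\label{nu}
|\widehat\nu(k)|\le\sqrt d/|k|\qquad\text{and}\qquad m(k)/2\le\int|1-e^{ik\cdot a}|^2\nu(a)\,da\le4m(k).
\end{equation}
A \emph{switch} is a pair $s=(x,a)$. Its two \emph{ends} are its \emph{head} $x$ and its \emph{tail} $x+a$. Write $ds:=dx\,\nu(a)\,da$. Take two independent Poisson processes of switches, of \emph{type A} and \emph{type B}, each with intensity $\alpha\,ds$.

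Two ends of different switches which differ by $z$ \emph{clash} with probability $1-f(z)$, independently for all such pairs. Two switches clash if some of their ends do, and we write $\kappa(s,s')$ for the probability of this. For all $a$ and $b$,
\begin{equation}\label{clash}
\int\kappa((0,a),(z,b))\,dz\le4C,\qquad\text{so}\qquad u(a):=\int\kappa((0,a),s)\,ds\le4C.
\end{equation}
Note that $u$ is even. A switch of type B is \emph{live} if it clashes with no switch of type B. A switch of type A is live if it clashes with no switch at all. Let $1-\rho_*$ be the density of live switches, so that $1-\rho_*\le2\alpha$.

Suppose that $X$ is a point process which is jointly stationary with the switches. Let $M=M(X)$ be the measure with mass $1$ at each point of $X$ and mass $1/2$ at each end of each live switch. Let $Y=Y(X)$ consist of $X$ and one end of each live switch, chosen by independent fair coins. Then $\Cov(Y,Y)-\Cov(M,M)$ is a measure which does not depend on $X$. Each live switch $(x,a)$ contributes $|1-e^{ik\cdot a}|^2/4$ to its Fourier transform, so by~\eqref{nu},
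\begin{equation}\label{noise}
0\le S_Y-S_M\le2\alpha m.
\end{equation}

\subsection{Filling in the packing}

\begin{lemma}\label{base}
There are constants $R_0,\Lambda=O_\alpha(1)$ such that the following holds. Given any number within $1/d$ of $\rho_*$, there is a process $X$ of that density for which $M=M(X)$ and $Y=Y(X)$ satisfy
\begin{enumerate}[label={\rm(\roman*)}]
\item $M$ is $R_0$-dependent and has separated support,
\item $h_Y$ is radial and $\|h_Y\|_1\le\Lambda$, and
\item $|p_Y-g|\le\gamma f$ and $\|h_Y-h\|_2=O(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H:=\{x:|h(x)|\ge\gamma^2\}$. This radial set contains every $x$ with $f(x)<1$, it lies within distance $C/\gamma^2$ of the origin, and $1/C\le|H|\le C/\gamma^2$. Let
\[
g':=\rho_*^{-2}\big(g-(1-\rho_*^2)f\big)\ \text{ on }H,\qquad g':=1\ \text{ elsewhere}.
\]
Then $0\le g'\le C_1f$, where $C_1:=2C+2$. Let $N_0$ be a large integer and let $\lambda>0$ be small, both depending only on $C$ and $\alpha$.

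We choose points in rounds. In each round we take a fresh Poisson process of \emph{candidates} with intensity $\lambda$. A candidate clashes with each other candidate of its round, and with each end of each switch, independently with probability $1-f(z)$, where $z$ is their difference. For a candidate $x$, let $N(x)$ be the set of points in $x+H$ accepted in earlier rounds. If $x$ is in no clash and $|N(x)|\le N_0$, then we accept $x$ with probability
\[
C_1^{-N_0}\prod_{y\in N(x)}g'(x-y).
\]
Otherwise we reject it. We stop after the first round at which the accepted points have total density at least $2$, and obtain $X$ by thinning them independently to the required density.

Fix $t_0=O_\alpha(1)$. Let $G$ be the graph on all ends and all candidates of the first $t_0$ rounds, in which two points are adjacent if they differ by an element of $H$ or belong to the same switch. Whether a vertex is accepted (or is live) is decided by the ball of radius $t_0+2$ around it in $G$, where we record the kinds of the vertices, the differences along edges and the outcomes of the coins.

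We compare such balls with the following random tree, cut off at the same depth. Each vertex $y$ has as children a fresh Poisson process of candidates and ends in $y+H$. An end which was not reached from the other end of its switch has that other end as a further child. The expected size of the tree is $O_\alpha(1)$.

\begin{claim}\label{tree}
Add to the process two points $x$ and $y$ with $|x-y|\ge1$, each of which is a candidate or an end of its own new random switch. Up to total variation distance $o(1)$, the ball of radius $t_0+2$ around $\{x,y\}$ consists of two independent trees, together with the edge $xy$ if $x-y\in H$. The corresponding statement for one added point also holds.
\end{claim}

\begin{proof}[Proof of Claim~\ref{tree}]
Grow the trees one vertex at a time. They can be coupled with breadth-first search in $G$ unless two vertices other than $x,y$ have difference in $H$ without one having been chosen in this way as a child of the other. Suppose that the vertices so far are at distance at least $1/2$ from each other. A new child of $y'$ is either uniform in $y'+H$ or displaced from $y'$ according to $\nu$. It lies within $1/2$ of a given point with probability $o(1)$. In the first case, by Proposition~\ref{overlap}, it lies in $y''+H$ for a given earlier vertex $y''\ne y'$ with probability $o(1)$. In the second case the same holds for every $y''$, as $\|\nu\|_\infty=o(1)$. Since the expected number of vertices is bounded, the claim follows.
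\end{proof}

In the tree, the children of a candidate $x$ from earlier rounds are accepted independently. So $N(x)$ is a Poisson process on $x+H$, and it is independent of the clashes at $x$. Its intensity $n$ is, up to $o(1)$, the density accepted so far. Hence $x$ is accepted with probability
\begin{equation}\label{accept}
\Prob(x\text{ is in no clash})\cdot C_1^{-N_0}\exp\Big(n\int_H(g'-1)\Big)\cdot\Prob(\Xi\le N_0),
\end{equation}
where $\Xi$ is Poisson with mean $n\int_Hg'$. While $n\le3$, this is bounded below in terms of $C$ and $\alpha$. So we may choose $t_0=O_\alpha(1)$ such that we stop within $t_0$ rounds. Now (i) follows, since $f$ and $g'$ vanish on the unit ball. The construction is invariant under rotations, so $h_Y$ is radial.

By the Mecke formula, $p_Y(z)$ is a weighted sum of the probabilities that two added points $x,y$ with difference $z$ both belong to $Y$. To bound $\|h_Y\|_1$, explore the balls around $x$ and $y$ in two independent copies of the input. Form a third copy by using the first where the first exploration looked, and the second elsewhere. The explorations in the third copy agree with the independent ones, unless a vertex of one differs from a vertex of the other by an element of $H$. The expected number of such pairs of vertices, integrated over $z$, is $|H|$ times the product of the expected sizes of the explorations. This is $O_\alpha(1)$, which proves (ii).

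For (iii), both $p_Y$ and $g$ vanish on the unit ball, so let $|z|\ge1$. If $z\notin H$, then Claim~\ref{tree} gives $h_Y(z)=o(1)$. Suppose that $z\in H$. If $x$ and $y$ are candidates of different rounds, then the acceptance of the earlier one multiplies~\eqref{accept} for the later one by
\[
g'(z)\,\Prob(\Xi\le N_0-1)/\Prob(\Xi\le N_0).
\]
For every other kind of pair, the only effect of the edge $xy$ is that $x$ and $y$ must not clash, which gives a factor $f(z)$. In each case the factor $g'(z)$ or $f(z)$ can be taken out before we apply Claim~\ref{tree}, so the error from the claim is $o(1)f(z)$. Pairs from the same round make up a proportion at most $\lambda$ of $\rho_X^2$, and $\rho_Y=1+o(1)$. Therefore, for large enough $N_0$ and small enough $\lambda$,
\[
\big|p_Y(z)-\rho_*^2g'(z)-(1-\rho_*^2)f(z)\big|\le\gamma^2f(z).
\]
That is, $|p_Y-g|\le\gamma^2f$ on $H$. Outside $H$ we have $f=1$ and $|p_Y-g|\le\gamma^2+o(1)$. Finally,
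\[
\|h_Y-h\|_2\le2\gamma^2|H|^{1/2}+(\gamma^2\|h\|_1)^{1/2}+(o(1)\Lambda)^{1/2}=O(\gamma).\qedhere
\]
\end{proof}

\section{Removing weight at low frequencies}\label{sec:remove}

We next show that a very small number of deletions can apply a linear filter to the fluctuations of $M$. Write $\beta_L$ for the uniform probability density on the ball of radius $L$.

\begin{lemma}\label{filter}
There is an absolute constant $A_0$ such that the following holds for all $J\in\mathbb N$, all $d$ which are sufficiently large in terms of $J$ and $C$, and all $R\ge1$. Let $L:=(10R)^{A_0}$ and $\sigma:=L^{-d/4}$. Suppose that $M=M(X)$ is $R$-dependent with separated support, and that $1/2\le\rho_X\le2$. Then there are $\theta_x\in[0,2\sigma]$, for $x\in X$, determined by $M$ in a translation-invariant way, such that deleting each $x\in X$ independently with probability $\theta_x$ leaves a process $X'$ for which $M':=M(X')$ satisfies
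\begin{enumerate}[label={\rm(\roman*)}]
\item $\rho_{X'}=(1-\sigma)\rho_X$, and $M'$ is $5JL$-dependent,
\item $|S_{M'}-(1-\widehat{\beta_L}^2)^{2J}S_M|\le L^{-d/8}$, and
\item $\|\Cov(M',M')-\Cov(M,M)\|\le L^{d/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q:=(10R)^d$, so that $L^d=Q^{A_0}$. We may assume that $C,2^J\le Q$. In this proof the exponents in $Q^{O(1)}$ are absolute, and do not depend on $A_0$.

Partition $\R^d$ into the Voronoi cells of a maximal separated set. Each cell lies in a unit ball and contains a ball of radius $1/2$, and it holds at most $3^d$ atoms of $M$. Call two cells \emph{close} if their distance is at most $R$. Each cell is close to at most $Q$ cells. To bound $\|\Cov(Z,Z')\|$, we fix a cell $P$, bound the variation of the covariance on $P\times\R^d$, and divide by $|P|$. In particular, the covariances among $M$ and $X$ have norm $Q^{O(1)}$.

Define $\psi$ by $1-\widehat\psi=(1-\widehat{\beta_L}^2)^J$. Then $\psi$ is supported within distance $2JL$ of the origin, and it is the convolution of $\beta_L$ with a signed measure of norm at most $2^J$. Hence
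\begin{equation}\label{psi}
\|\psi\|_\infty\le Q^{O(1)}L^{-d}\qquad\text{and}\qquad\sum_{P'}\ \sup_{x\in P,\,y\in P'}|\psi(x-y)|\le Q^{O(1)},
\end{equation}
where the sum is over all cells. Let $\widetilde M:=M-\E M$, $\widetilde X:=X-\E X$ and $\Phi:=\psi*\widetilde M/\rho_X$. Let $\Phi^*$ be the nearest point to $\Phi$ in $[-\sigma/2,\sigma/2]$, and set
\[
\theta_x:=\sigma+\Phi^*(x)-c_0,
\]
where the constant $c_0\in[-\sigma/2,\sigma/2]$ is chosen so that the deleted points have density exactly $\sigma\rho_X$. Then (i) holds. We have
\[
M'=M-\psi*\widetilde M-Z_0-Z_1-Z_2-Z_3,
\]
where $Z_0$ has mass $\mathbf 1_{\{x\text{ is deleted}\}}-\theta_x$ at each $x\in X$, and
\[
Z_1:=(\sigma-c_0)X,\qquad Z_2:=\Phi\widetilde X,\qquad Z_3:=(\Phi^*-\Phi)X.
\]
We will show that each covariance between some $Z_i$ and one of $M,Z_0,\dots,Z_3$ has norm at most $Q^{O(1)}\sigma$. As $\|\psi\|_1\le2^J$, it will follow that $\Cov(M',M')$ is within $Q^{O(1)}\sigma$ of the covariance of $M-\psi*M$ with itself. This gives (ii) and (iii) when $A_0$ is large.

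Given $M$, the masses of $Z_0$ are independent with mean zero. So $Z_0$ is uncorrelated with the other terms, and $\|\Cov(Z_0,Z_0)\|\le2\sigma$. The covariances of $Z_1$ with $M$ and with itself are also small enough.

Next consider $Z_2$. For $Z\in\{\widetilde M,\widetilde X\}$, the measure $\E[\widetilde X(dx)\widetilde M(dx')Z(dy)]$ vanishes on a product of three cells if one of them is close to neither of the others. So $\|\Cov(Z_2,Z)\|\le Q^{O(1)}L^{-d}$ by~\eqref{psi}. The covariance of $Z_2$ with itself is found by integrating $\psi(x-x')\psi(y-y')/\rho_X^2$ over $x'$ and $y'$ against
\[
\E[\widetilde X(dx)\widetilde M(dx')\widetilde X(dy)\widetilde M(dy')]-\E[\widetilde X(dx)\widetilde M(dx')]\,\E[\widetilde X(dy)\widetilde M(dy')].
\]
On a product of four cells, this vanishes if one cell is close to none of the others. It also vanishes if the cells of $x$ and $x'$ are not close to those of $y$ and $y'$. In all other cases, the cells of $y$ and $y'$ are within three steps of closeness of the cell of $x$ or $x'$. We bound $\psi(y-y')$ by the first part of~\eqref{psi}, and sum over the cell of $x'$ using the second part. This gives $\|\Cov(Z_2,Z_2)\|\le Q^{O(1)}L^{-d}$.

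Finally, consider $Z_3$. Condition on the restriction of $M$ to $P$, and let $x\in X\cap P$. The cells close to $P$ contribute at most $Q^{O(1)}L^{-d}\le\sigma/4$ to $|\Phi(x)|$. The contributions of the other cells have mean zero and are unaffected by the conditioning. They can be split into at most $Q$ classes, each consisting of independent variables. By~\eqref{psi}, the squares of their suprema sum to at most $Q^{O(1)}L^{-d}$. Applying Hoeffding's inequality to each class, we get
\[
\Prob\big(|\Phi(x)|>\sigma/2\big)\le2Q\exp\big(-\sigma^2L^d/Q^{O(1)}\big)\le2Q\exp(-L^{d/4}).
\]
By~\eqref{psi}, each of $M,Z_1,Z_2,Z_3$ always has variation at most $Q^{O(1)}$ on each cell, and these measures are jointly $5JL$-dependent. So their covariances with $Z_3$ have norm at most $(15JL)^dQ^{O(1)}\exp(-L^{d/4})\le\sigma$.
\end{proof}

Applying Lemma~\ref{filter} at an increasing sequence of scales gives the packing to which we will apply our gadgets.

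\begin{lemma}\label{prepared}
There are a constant $K=O_\alpha(1)$ with $K\ge1/\gamma$, and a process $X$, such that $Y=Y(X)$ has density $1$ and satisfies
\begin{enumerate}[label={\rm(\roman*)}]
\item $|p_Y-g|\le2\gamma f$ and $\|p_Y-g\|_2=O(\gamma)$,
\item $0\le S_Y(k)\le3\alpha m(k)$ if $|k|\le K\sqrt d$,
\item $0\le S_Y(k)\le S(k)+2\gamma$ if $|k|>K\sqrt d$, and
\item $|S_Y(k)-S(k)|\le2\gamma$ if $k\notin\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ be given by Lemma~\ref{base}, with a density to be chosen below, and let $Y_0:=Y(X_0)$. The function $h_{Y_0}-h$ is radial, has $L^1$ norm at most $\Lambda+C$, and is $o(1)$ on the unit ball. So by Proposition~\ref{omega} we may choose $K\ge1/\gamma$ such that
\begin{equation}\label{high}
|S_{Y_0}(k)-S(k)|\le\gamma\qquad\text{whenever }|k|>K\sqrt d.
\end{equation}
Proposition~\ref{omega} also shows that, for all $L\ge1$,
\begin{equation}\label{beta}
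0\le1-\widehat{\beta_L}(k)^2\le L^2m(k)\qquad\text{and}\qquad\widehat{\beta_L}(k)^2\le2d/L^2|k|^2.
\end{equation}
Let $L_1:=(10R_0)^{A_0}$. For large $d$ and $|k|\le K\sqrt d$, we have $\widehat{\beta_{L_1}}(k)^2\ge\exp(-L_1^2K^2)/2$. So there is $J_1=O_\alpha(1)$ with
\begin{equation}\label{first}
(1-\widehat{\beta_{L_1}}(k)^2)^{2J_1}(\Lambda+2)\le\gamma m(k)\qquad\text{whenever }|k|\le K\sqrt d.
\end{equation}
For $j\ge2$, let $J_j:=1$ and $L_j:=(50J_{j-1}L_{j-1})^{A_0}$. Let $\sigma_j:=L_j^{-d/4}$ and $\eta_j:=L_j^{-d/8}$, and note that $\sum_j\eta_j^{1/2}=o(1)$ and $\sum_j\eta_jL_{j+1}^2=o(1)$.

Give $X_0$ density $\rho_*/\prod_j(1-\sigma_j)$. For each $j\ge1$, obtain $X_j$ from $X_{j-1}$ by Lemma~\ref{filter}, with $J=J_j$ and $L=L_j$. Let $M_j:=M(X_j)$, $Y_j:=Y(X_j)$ and $X:=\bigcap_jX_j$. Then $\rho_X=\rho_*$, so $Y=Y(X)$ has density $1$.

Each pair survives step $j$ with probability at least $1-4\sigma_j$, so
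\[
0\le p_{Y_{j-1}}-p_{Y_j}\le4\sigma_jp_{Y_{j-1}}=O(\sigma_j)f.
\]
Thus $h_{Y_j}-h_{Y_{j-1}}$ has supremum $O(\sigma_j)$. Its $L^1$ norm is at most $L_j^{d/8}$ by Lemma~\ref{filter}(iii), so its $L^2$ norm is $O(\eta_j^{1/2})$. Together with Lemma~\ref{base}(iii), this proves (i). It also shows that $h_{Y_j}\to h_Y$ in $L^2$. Hence $S_{Y_j}\to S_Y$ almost everywhere along a subsequence, and bounds on $S_{Y_j}$ pass to the limit.

Now we use Lemma~\ref{filter}(ii). We have $S_{M_0}\le S_{Y_0}\le\Lambda+2$. So for $|k|\le K\sqrt d$, \eqref{beta} and~\eqref{first} give
\[
S_{M_j}(k)\le\Big(\gamma+\sum_{i<j}\eta_iL_{i+1}^2\Big)m(k)+\eta_j.
\]
With~\eqref{noise}, this proves (ii). For every $k$ we have $S_{M_j}(k)\le S_{M_0}(k)+o(1)$. For $k\notin\BB$, \eqref{beta} gives
\[
|S_{M_j}(k)-S_{M_0}(k)|\le\sum_{i\ge1}\big(4J_i(\Lambda+3)d^{-1/3}L_i^{-2}+\eta_i\big)=o(1).
\]
As $S_{Y_j}-S_{M_j}$ does not depend on $j$, (iii) and (iv) follow from~\eqref{high}.
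\end{proof}

\section{Adding weight over a pair}\label{sec:pair}

From now on $X$ and $Y$ are as in Lemma~\ref{prepared}. A \emph{signing} is a stationary random assignment of signs $\eps_s=\pm1$ to all switches, which uses only their positions, their types and fresh randomness, and in which each sign has mean zero given the positions and types. Given a signing, let $Y^\eps$ consist of $X$, the heads of the live switches with sign $+1$, and the tails of those with sign $-1$. Then
\[
Y^\eps=M(X)+\frac12\sum_{s=(x,a)\text{ live}}\eps_s(\delta_x-\delta_{x+a}),
\]
so $Y^\eps$ has density $1$. We call $\Delta:=p_{Y^\eps}-p_Y$ the \emph{effect} of the signing. Only products of the signs of two distinct switches contribute to it.

Add the switches $s=(0,a)$ and $s'=(z,b)$ to the process, and let $\Theta_{a,b}(z)$ be the sum of $\E[\eps_s\eps_{s'}\mathbf 1_{\{s,s'\text{ live}\}}]$ over the four choices of their types. Writing $\langle\cdot\rangle$ for the average over independent $a$ and $b$ with density $\nu$, the Mecke formula gives
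\begin{align}
\Delta(z)&=\frac{\alpha^2}4\big\langle\Theta_{a,b}(z)-\Theta_{a,b}(z+a)-\Theta_{a,b}(z-b)+\Theta_{a,b}(z+a-b)\big\rangle,\label{effect}\\
\widehat\Delta(k)&=\frac{\alpha^2}4\big\langle(1-e^{ik\cdot a})(1-e^{-ik\cdot b})\,\widehat{\Theta_{a,b}}(k)\big\rangle.\label{effecthat}
\end{align}
By~\eqref{nu}, a summand of $\Theta_{a,b}$ whose Fourier transform is always bounded by $\tau$ contributes at most $\alpha^2\tau m(k)$ to~\eqref{effecthat}. Note also that
\begin{equation}\label{four}
1-\kappa(s,s')=f(z)(1-\chi_{a,b}(z)),\quad\text{where}\quad1-\chi_{a,b}(z):=f(z-a)f(z+b)f(z+b-a).
\end{equation}
We have $\langle\chi_{a,b}(z)\rangle\le3C\|\nu\|_\infty=o(1)$ for every $z$. Two switches which clash are never both live, so by~\eqref{four} each of the four terms in~\eqref{effect} carries a factor $f(z)$.

The errors that we can correct are described by the following analogue of the smoothness conditions in~\cite{BKLMO}.

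\begin{definition}
An even function $F:\R^d\to\R$ is \emph{admissible} if
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $|F|\le\alpha f$,
\item $\|F\|_2\le\alpha$, and
\item $|\widehat F|\le m$.
\end{enumerate}
\end{definition}

Note that there is no restriction on $\|F\|_1$.

\begin{lemma}\label{pair}
For each admissible $F$ there is a signing whose effect $\Delta$ satisfies
\begin{enumerate}[label={\rm(\roman*)}]
\item $|\Delta-\alpha^2F/2|=O(\alpha^4)f$,
\item $\|\Delta-\alpha^2F/2\|_2=O(\alpha^4)$, and
\item $|\widehat\Delta-\alpha^2(1-\widehat\nu)^2\widehat F/2|=O(\alpha^3)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=F/f$, with $w:=0$ where $f=0$. Then $|w|\le\alpha$ and $w-F=(1-f)w$, so
\[
\|w-F\|_1=O(\alpha),\qquad\|w\|_2=O(\alpha)\qquad\text{and}\qquad\|\widehat w\|_\infty=O(1).
\]
Give the switches of type A independent fair signs, and let
\[
\Psi(y):=\sum_{t=(x,a)\text{ of type A}}\eps_t\arcsin w(y-x),
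\]
summed in order of distance from $y$. As $w\in L^2$, this converges almost surely. Given these signs, let the switches of type B have independent signs, where a switch with head $y$ has mean sign $\sin\Psi(y)$. By symmetry, this is a signing.

We compute the four summands of $\Theta_{a,b}(z)$. Let
\[
q:=1-\sqrt{1-w^2}\le w^2,\qquad w_2:=\sinh(\alpha\,w*w),\qquad\ell_0(z):=\alpha\int\kappa(s,t)\kappa(s',t)\,dt.
\]
The probability that no other switch of type B clashes with $s$ or $s'$ is $\exp(-\alpha u(a)-\alpha u(b)+\ell_0(z))$.

If $s$ and $s'$ both have type A, the summand is $0$. Suppose that $s$ has type A and $s'$ has type B. Given the positions, $\eps_s\eps_{s'}$ has mean $w(z)\prod_t(1-q(z-x_t))$, where $t$ runs over the other switches of type A and $x_t$ is the head of $t$. For $s$ to be live, none of these may clash with it. So the summand is
\[
w(z)(1-\kappa(s,s'))\exp\Big(-2\alpha u(a)-\alpha u(b)-\alpha\|q\|_1+\ell_0(z)+\alpha\int\kappa(s,t)q(z-x_t)\,dt\Big).
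\]
The case with the types exchanged is symmetric. Suppose that both have type B. Whether they are live is then independent of the switches of type A, and
\[
\E\cos(\Psi(0)\mp\Psi(z))=\exp\big(-2\alpha\|q\|_1+\alpha\,q*q(z)\pm\alpha\,w*w(z)\big).
\]
Half the difference of these two quantities is $\E[\sin\Psi(0)\sin\Psi(z)]$. So the summand is
\[
w_2(z)(1-\kappa(s,s'))\exp\big(-\alpha u(a)-\alpha u(b)-2\alpha\|q\|_1+\ell_0(z)+\alpha\,q*q(z)\big).
\]
By~\eqref{clash}, each of the three exponentials has the form $c\,e^{\ell(z)}$, where $c=1+O(\alpha)$ does not depend on $z$, and $\|\ell\|_\infty,\|\ell\|_1=O(\alpha)$. In particular, $(1-\kappa(s,s'))e^{\ell(z)}-1$ has $L^1$ norm $O(1)$ as a function of $z$.

We have $\|w*w\|_\infty\le\|w\|_2^2=O(\alpha^2)$ and $\|w*w\|_2\le\|\widehat w\|_\infty\|w\|_2=O(\alpha)$. Since $\sinh y-y=O(y^2)$ for $|y|\le1$, it follows that
\[
\|w_2\|_\infty,\|w_2\|_2=O(\alpha^2)\qquad\text{and}\qquad\|\widehat{w_2}\|_\infty=O(\alpha).
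\]
Let $r_{a,b}:=\Theta_{a,b}-2F$. By the above, $r_{a,b}$ is the sum of an $O(\alpha)$ multiple of $F$, a bounded multiple of $w_2$, and a function with $L^1$ norm $O(\alpha)$. So $\|\widehat{r_{a,b}}\|_\infty=O(\alpha)$, and (iii) follows from~\eqref{effecthat}.

By~\eqref{four}, we also have
\[
|r_{a,b}|=O\big(\alpha|w|+|w_2|+\chi_{a,b}|w|\big)f.
\]
As $\langle\chi_{a,b}(z)\rangle=o(1)$, this gives $\langle|r_{a,b}(z)|\rangle=O(\alpha^2)f(z)$ and $\langle\|r_{a,b}\|_2\rangle=O(\alpha^2)$. Thus the first term in the average in~\eqref{effect} contributes $2F(z)+O(\alpha^2)f(z)$. By Cauchy--Schwarz, each of the other three contributes $O(\|\nu\|_2(\|w\|_2+\|w_2\|_2))f(z)=o(1)f(z)$. This proves (i).

Finally, the average in~\eqref{effect} is within $4\langle\|r_{a,b}\|_2\rangle$ in $L^2$ of $2(F-2\nu*F+\nu*\nu*F)$. Since $\|\nu*\nu*F\|_2\le\|\nu*F\|_2\le\|\widehat F\|_\infty\|\nu\|_2=o(1)$, we obtain (ii).
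\end{proof}

\section{Adding weight at low frequencies}\label{sec:wave}

Lemma~\ref{pair} changes the structure factor by only $O(\alpha^2)$. Our second gadget can make much larger changes, provided that they are positive and lie in $\BB$.

\begin{lemma}\label{wave}
Let $D$ be an even function supported on $\BB$, with $0\le D=O(1)$. Then there is a signing whose effect $\Delta$ satisfies $|\Delta|\le o(1)f$, $\|\Delta\|_2=o(1)$ and $|\widehat\Delta-D|\le o(1)m$.
\end{lemma}

\begin{proof}
Let
\[
\mu(k):=\int(1-e^{ik\cdot a})e^{-\alpha u(a)}\nu(a)\,da.
\]
As $u$ is even, $\mu$ is real, and $\mu\ge m/5$ by~\eqref{nu} and~\eqref{clash}. Let $T:=4D/(\alpha\mu)^2$ and $\tau:=\int T(k)\,dk$. By Proposition~\ref{overlap}, $\tau=o(1)$ and $\|T\|_2=o(1)$. We may assume that $\tau>0$. Let $\Gamma$ be the function with $\widehat\Gamma=T$, so that $|\Gamma|\le\tau$ and $\|\Gamma\|_2=o(1)$.

Choose $\xi\in\R^d$ with density $T/\tau$, and independently choose a uniform phase $\varphi\in[0,2\pi)$. Given these, choose all signs independently. Switches of type A have fair signs, and a switch of type B with head $y$ has mean sign $\sqrt{2\tau}\cos(\xi\cdot y+\varphi)$. This is a signing. The product of the signs of two switches of type B whose heads differ by $z$ has mean $\tau\,\E\cos(\xi\cdot z)=\Gamma(z)$. So, with $\ell_0$ as in the proof of Lemma~\ref{pair},
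\[
\Theta_{a,b}(z)=\Gamma(z)(1-\kappa(s,s'))\exp\big(-\alpha u(a)-\alpha u(b)+\ell_0(z)\big).
\]
The first two bounds now follow from~\eqref{effect} and~\eqref{four}. Moreover, $\Theta_{a,b}$ differs from $e^{-\alpha u(a)-\alpha u(b)}\Gamma$ by a function with $L^1$ norm $O(\tau)$. Hence~\eqref{effecthat} gives $\widehat\Delta=\alpha^2\mu^2T/4+O(\tau)m=D+o(1)m$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first combine the two gadgets. This realises every small admissible perturbation of $g$, up to an error of half the permitted size.

\begin{lemma}\label{half}
For each admissible $F$ there are an admissible $F'$ and a stationary point process with density $1$ and pair density $g+\frac{\alpha^2}4(F-F'/2)$.
\end{lemma}

\begin{proof}
Let
\[
D_0:=S-S_Y+\frac{\alpha^2}4\big(1-(1-\widehat\nu)^2\big)\widehat F\qquad\text{and}\qquad D:=2\cdot\mathbf 1_\BB\max\{D_0,0\}.
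\]
Since $S\le1+C$ and $S_Y\ge0$, we have $D=O(1)$. We claim that
\begin{equation}\label{D}
|D_0-D/2|\le3\gamma m.
\end{equation}
If $|k|\le K\sqrt d$, then $k\in\BB$. By hypothesis (ii) of Theorem~\ref{main}, Lemma~\ref{prepared}(ii) and (A3), we have $D_0(k)\ge(1/C-3\alpha-\alpha^2)m(k)\ge0$. So the left side of~\eqref{D} vanishes. If $|k|>K\sqrt d$, then $m(k)=1$, and $|\widehat\nu(k)|\le\gamma$ by~\eqref{nu}. Lemma~\ref{prepared}(iii) and (iv) then show that $D_0(k)\ge-3\gamma$, and that $|D_0(k)|\le3\gamma$ if $k\notin\BB$. This proves~\eqref{D}.

Let $\Delta_1$ be the effect of the signing given by Lemma~\ref{pair} for $F$, and let $\Delta_2$ be that of the signing given by Lemma~\ref{wave} for $D$. Use each signing with probability $1/2$. The resulting process has density $1$ and pair density $p_Y+(\Delta_1+\Delta_2)/2$. This has the required form if we define the even function $F'$ by
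\[
\frac{\alpha^2}8F':=(g-p_Y)+\frac12\Big(\frac{\alpha^2}2F-\Delta_1\Big)-\frac12\Delta_2.
\]
By Lemmas~\ref{prepared}(i), \ref{pair} and~\ref{wave}, the right side is $O(\alpha^4)f$ pointwise and $O(\alpha^4)$ in $L^2$. Its Fourier transform is $D_0-D/2+O(\alpha^3)m$, which is $O(\alpha^3)m$ by~\eqref{D}. Therefore
\[
|F'|=O(\alpha^2)f,\qquad\|F'\|_2=O(\alpha^2)\qquad\text{and}\qquad|\widehat{F'}|=O(\alpha)m.
\]
As $\alpha$ is small in terms of $C$, the function $F'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F_0:=0$. Using Lemma~\ref{half} repeatedly, we find admissible functions $F_1,F_2,\dots$ and stationary processes $W_0,W_1,\dots$ of density $1$, where $W_i$ has pair density $g+\frac{\alpha^2}4(F_i-F_{i+1}/2)$. Let $W$ be $W_i$ with probability $2^{-i-1}$. Then $W$ is stationary and has density $1$. The functions $F_i$ are uniformly bounded, so
\[
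p_W=g+\frac{\alpha^2}4\sum_{i\ge0}\big(2^{-i-1}F_i-2^{-i-2}F_{i+1}\big)=g.
\]
In the original units, $W$ has density $\rho$ and pair correlation function $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} and Theorem~\ref{step}]
For (a), the structure factor at density $(1-1/C)\rho$ is $1/C+(1-1/C)S\ge1/C$. So Theorem~\ref{main} applies with $2C$ in place of $C$.

For (b), realisability implies $S\ge0$, so it suffices to show that $S(0)\ge0$ implies realisability. The integral of $|h|$ with respect to Lebesgue measure is at most $Ce^Cv_d$. Hence $S(0)\ge0$ holds automatically when $\rho v_d=1/Ce^C$. By thinning, we may therefore assume that $\rho v_d\ge1/Ce^C$. In the normalised measure we have $\|h\|_1\le C':=C^2e^C$, so hypothesis (i) of Theorem~\ref{main} holds with $C'$ in place of $C$.

It remains to check hypothesis (ii). Let $t:=|k|$, so that $S(k)=1+\int h(x)\Omega_d(t|x|)\,dx$. If $t\ge8C'\sqrt d$, then we split the integral at $|x|=1/2$, and Proposition~\ref{omega} gives $S(k)\ge1-1/4-C2^{-d}\ge1/2$. Suppose that $t<8C'\sqrt d$. Then $\Omega_d(t)\ge0$ for large $d$, by Proposition~\ref{omega}. As $|\Omega_d'(y)|\le y/d$, we have $|\Omega_d(tr)-\Omega_d(t)|\le2|r-1|t^2/d$ for $0\le r\le2$. Also $\int|h(x)|\,\big||x|-1\big|\,dx=O(1/d)$. Thus
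\[
S(k)=1+(S(0)-1)\Omega_d(t)+O(t^2/d^2)\ge1-\Omega_d(t)-O(1/d)m(k)\ge m(k)/5.
\]
So Theorem~\ref{main} applies with $C'$ in place of $C$, which proves (b).

Finally, the unit step function has $S(0)=1-\rho v_d$. So it is not realisable when $\rho v_d>1$, and it is realisable when $\rho v_d\le1$ by (b) with $C=2$.
\end{proof}

\end{document}
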